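\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\SE}{\mathscr{S}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\ud}{{\underline{d}}}
\newcommand{\tC}{{\tilde{C}}}
\newcommand{\Nis}{N^{\mathrm{is}}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{An elementary computation of the Gauss degree\\ of bielliptic Prym varieties}
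\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Podelski's formula for the Gauss degree of a bielliptic Prym variety. A quadratic identity matches a general fiber of the Gauss map with a set of divisors on the elliptic curve, and we count these by computing an area. The proof uses no Chern classes and treats smooth and nodal covers together. The same method gives his formulas in the hyperelliptic cases and on the boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(A,\Theta)$ be a complex principally polarized abelian variety of dimension $g\geq 2$. The cotangent bundle of $A$ is trivial, so the conormal directions at the smooth points of $\Theta$ define the \emph{Gauss map}
\[ \GG:\Theta\dashrightarrow \PP(T_0^\vee A)\,. \]
Its degree, the number of points in a general fiber, stratifies the moduli space $\mathcal{A}_g$ and gives a weak solution of the Schottky problem \cite{CGS,CK}. Put $b_n=\binom{2n}{n}$. The degree is known in several cases:
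\begin{itemize}
\item It equals $g!$ when $\Theta$ is smooth, and $b_{g-1}$ for a non-hyperelliptic Jacobian \cite{ACGH}.
\item Verra determined it for a general Prym variety \cite{Verra}.
\item Podelski determined it for the Prym varieties of bielliptic curves \cite{PodA}. For two of the boundary strata he went on to compute the higher Chern--Mather classes \cite{PodB}.
\end{itemize}

Our purpose is to give a simpler proof of the formulas of \cite{PodA}. Let $0\leq t\leq g/2$ and $(t_1,t_2)=(t,g-t)$. On an elliptic curve $E$, take line bundles $\delta_i$ of degree $t_i$ and reduced divisors $\Delta_i=\divv f_i\in|2\delta_i|$ for $i=1,2$, with $\delta_1$ non-trivial if $t=0$. The two divisors may meet. Put $\delta=\delta_1+\delta_2$, and define
\[ C_i:\ y_i^2=f_i\,,\qquad \tC=C_1\times_E C_2\,,\qquad \sigma(y_1,y_2)=(-y_1,-y_2)\,,\qquad C=\tC/\sigma\,. \]
Let $(P,\Xi)\in\mathcal{A}_g$ be the Prym variety of $\tC\to C$. Following \cite{PodA}, we write $\EE_{g,2}^{\hh}$ for the locus obtained when $t=2$ and $C_1$ is hyperelliptic, and $\EE'_{g,t}$ for the locus obtained otherwise. Let
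\[ N=\tfrac12\,\#\{(M_1,M_2)\mid 0\leq M_i\leq\Delta_i,\ \deg M_i=t_i,\ M_1+M_2\in|\delta|\}\,. \]
This is the invariant $N_{\mathrm{ad}}(\tC/C)$ of \cite{PodA}. Define $\Nis$ in the same way, counting only the pairs with $M_1\notin|\delta_1|$.

\begin{maintheorem}[{\cite[Thm.~1]{PodA}}]\label{thm:main}
If $(P,\Xi)\in\EE'_{g,t}$, then
\[ \deg\GG=\begin{cases} b_{g-1}-2N & \text{if } t=0,\\ b_{t-1}b_{g-t}+b_tb_{g-t-1}-2^{g-1}-2N & \text{if } t>0.\end{cases} \]
\end{maintheorem}

\begin{remark}
We also recover the companion formulas on $\EE^{\hh}_{g,2}$. There the degree is $2b_{g-2}+4b_{g-3}-2^{g-2}-2\Nis$, unless $g=4$ and $C_2$ is hyperelliptic too, in which case it is $14-2\Nis$.
\end{remark}

When $E$ degenerates to a cycle of rational curves, one gets loci $\SE_\ud$ indexed by the partitions $\ud=(d_1,\dots,d_n)$ of $g$. We recall them and their invariant $N$ in Section~\ref{sec:boundary}.

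\begin{maintheorem}[{\cite[Thm.~2]{PodA}}]\label{thm:boundary}
If $(P,\Xi)\in\SE_\ud$, then $\deg\GG=\mu_\ud-2N$, where
\[ \mu_\ud=\frac12\, b_{d_1-1}\cdots b_{d_n-1}\sum_{I\subset\{1,\dots,n\}}(n-|I|)\,b_{n-|I|}\prod_{k\in I}\frac{-2}{d_k}\,. \]
\end{maintheorem}

The proof in \cite{PodA} covers $\Xi$ by a singular hypersurface in $C_1^{(t)}\times C_2^{(g-t)}$ and compares $\GG$ with the Gauss maps of two Jacobians. It computes an intersection number from the Chern classes of evaluation bundles, and then corrects it by studying tangent cones and Brill--Noether loci. For nodal covers, the covering of $\Xi$ has to be established again.

We work directly with the two sections of a line bundle $L\in\Xi_{\mathrm{sm}}$. If $L$ lies in a general Gauss fiber, it has a basis of sections $u,v$ with
\[ u\cdot\sigma^*v=(y_1+s_1)(y_2+s_2)\,,\qquad s_i\in\HH^0(E,\delta_i)\,, \]
and $\GG(L)=[s_1:s_2]$. This turns the problem into one about the zeros of the pencils $f_i-\lambda s_i^2$ on $E$. There the main term is the area of a map to $E$, and the two corrections come from first derivatives at $\lambda=0$ and $\lambda=\infty$. Beyond the construction of $(P,\Xi)$, the only input from Prym theory is the classical equation of a tangent hyperplane to $\Xi$.

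Several ideas come from earlier work. Verra \cite[Sec.~2]{Verra} studies the Gauss map through the conic $u\mapsto u\cdot\sigma^*u$ and the quadratic relation that we use. The decomposition of divisors in $|L|$ into pullbacks from $C_1$ and $C_2$ is due to Debarre \cite[Prop.~5.2.1]{Deb}. Describing divisors by factorizations of $f-s^2$ imitates the Jacobi--Mumford coordinates on hyperelliptic Jacobians \cite[Ch.~IIIa]{Tata}. From \cite{PodA} we keep the plan of counting along a pencil and discarding its two ends, as well as the isotropy and rescaling arguments used at those ends. No result of \cite{PodA,PodB,Deb,Verra} is assumed.

Section~\ref{sec:family} contains the whole proof of Theorem~\ref{thm:main} and of the remark following it. Section~\ref{sec:boundary} adapts the argument to Theorem~\ref{thm:boundary}.

\section{The family \texorpdfstring{$\EE'_{g,t}$}{E'gt}}\label{sec:family}

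\subsection{The construction}\label{sec:construction}

The curve $C$ is the double cover of $E$ with equation $y^2=f_1f_2$, where $y=y_1y_2$. The fixed points of $\sigma$ are the nodes of $\tC$. They lie above $\Delta_1\cap\Delta_2$, and $\sigma$ preserves their branches. This is Beauville's condition $(\ast)$.

The dualizing sheaves of $C$ and $\tC$ are the pullbacks of $\delta$. Put
\[ V=\HH^0(E,\delta_1)\oplus\HH^0(E,\delta_2)\,,\qquad \hat s=s_1y_2+s_2y_1\quad\text{for } s=(s_1,s_2)\in V\,. \]
Thus $\dim V=g$, and $s_1=0$ when $t=0$. Since $1,y_1,y_2,y$ is locally a basis of $\BO_\tC$ over $\BO_E$, we have
\begin{equation}\label{eq:forms}
\HH^0(\tC,\omega_\tC)=\CC y\oplus\HH^0(E,\delta)\oplus\{\hat s\mid s\in V\}\,.
\end{equation}
The first two summands are $\sigma$-invariant. The last one is anti-invariant, and identifies $V$ with the cotangent space of $P$. We use the standard model
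\[ P=\{L\in\Pic(\tC)\mid \Nm L=\omega_C,\ \hh^0(L)\text{ even}\}\,,\qquad \Xi=\{L\in P\mid \hh^0(L)>0\}\,. \]
Write $\bar u=\sigma^*u$. If $\Nm L=\omega_C$, then $L\otimes\sigma^*L=\omega_\tC$. Hence $u\bar v$ is a section of $\omega_\tC$ for all $u,v\in\HH^0(L)$, and $\sigma$ sends it to $v\bar u$.

\begin{theorem}[{\cite[Sec.~6]{Mum}, \cite[Sec.~3--4]{Bea}}]\label{thm:tangent}
For a double cover that is \'etale or satisfies $(\ast)$, a point $L\in\Xi$ is smooth if and only if $\HH^0(L)$ has a basis $u,v$ with $u\bar v-v\bar u\neq0$. In that case $\GG(L)=[u\bar v-v\bar u]$.
\end{theorem}

This is the Riemann--Kempf description of the tangent cone to the theta divisor $\tilde\Theta$ of $\tC$ \cite[Prop.~3.11]{Bea}, combined with $\tilde\Theta|_P=2\Xi$. We add two elementary observations.

First, \emph{only finitely many effective Cartier divisors on $\tC$ have a given norm}. This is clear away from the nodes. At a node, take coordinates $\xi,\eta$ on the branches that are negated by $\sigma$. The divisor has a local equation $(c\xi^j,\eta^k)$ with $c\in\CC^*$, and its norm determines $j$, $k$ and $c^2$.

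Second, call $C_i$ \emph{special} if it is hyperelliptic of genus $3$. When $t_i=2$, choose the origin of $E$ so that $\HH^0(\delta_i)=\langle1,\wp\rangle$. The canonical map of $C_i$ is $(1:\wp:y_i)$. So $C_i$ is special exactly when $f_i$ is a polynomial in $\wp$, that is, an even function. Equivalently, $\Delta_i$ contains a member of $|\delta_i|$. When $t_i\leq1$, the reduced divisor $\Delta_i$ contains no such member. Therefore
\begin{equation}\label{eq:special}
C_i\text{ not special},\quad M_i\in|\delta_i|,\quad M_i\leq\Delta_i\qquad\Longrightarrow\qquad t_i\geq3\,.
\end{equation}

\subsection{The fibers of the Gauss map}

For $s\in V$, let $S$ be the subscheme of triples $(\lambda,M_1,M_2)\in\CC^*\times E^{(t_1)}\times E^{(t_2)}$ defined by
\begin{equation}\label{eq:S}
M_i\leq\divv(f_i-\lambda s_i^2)\,,\qquad M_1+M_2\in|\delta|\,,\qquad M_i\notin|\delta_i|\qquad(i=1,2)\,.
\end{equation}

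\begin{proposition}\label{prop:fiber}
For general $s\in V$, the scheme $S$ consists of $\deg\GG$ reduced points.
\end{proposition}

\begin{proof}
Let $\tilde S\to S$ be the \'etale double cover given by $\lambda=\tau^2$. For $L\in\Xi_{\mathrm{sm}}$ and $u\in\HH^0(L)$, let $q(u)$ be the coefficient of $y$ in $u\bar u$. This defines a quadratic form on a plane, and $u\neq0$ is isotropic exactly when $u\bar u\in\HH^0(E,\delta)$. We will show that $q$ is non-degenerate when $\GG(L)=[s]$, and construct a bijection
\[ \{(L,[u])\mid \GG(L)=[s],\ q(u)=0\}\longleftrightarrow\tilde S\,. \]
This gives $2\deg\GG=2\,\#S$.

Call $M\in|\delta|$ \emph{good} if it is reduced, disjoint from $\Delta_1+\Delta_2$, and not in $|\delta_1|+|\delta_2|$. The remaining, \emph{bad}, divisors form a subset of dimension at most $g-2$ in $|\delta|\simeq\PP^{g-1}$.

\smallskip
\emph{1) Genericity.} The pairs $(M_1,M_2)$ satisfying the last two conditions of \eqref{eq:S} form a smooth variety $T$ of dimension $g-1$. Let $X\subset V\times T$ be defined by $M_i\leq\divv(f_i-s_i^2)$. On $T$ the restriction maps $\HH^0(\delta_i)\to\HH^0(\delta_i|_{M_i})$ are bijective. So a point of $X$ above $(M_1,M_2)$ is a choice of square roots of $f_1|_{M_1}$ and $f_2|_{M_2}$. As the $f_i$ have simple zeros, $X\to T$ has finite fibers, and it is \'etale where $M_1+M_2$ is good.

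Thus the good part of $X$ is smooth of dimension $g-1$, and the bad part has smaller dimension. By generic smoothness, the fiber of $X\setminus\{s=0\}\to\PP V$ above a general $[s]$ is finite, reduced and contained in the good part. This fiber is $\tilde S$.

Next consider the pairs $(L,[u])$ with $L\in\Xi_{\mathrm{sm}}$ and $u$ vanishing identically on no component of $\tC$. The map $(L,[u])\mapsto[u\bar u]$ has finite fibers by Section~\ref{sec:construction}. So the pairs with $u$ isotropic and $\divv(u\bar u)$ bad form a family of dimension at most $g-2$, which a general Gauss fiber avoids. Moreover, a general $\hat s$ vanishes on no component. By Theorem~\ref{thm:tangent}, neither does any non-zero section of any $L\in\GG^{-1}[s]$. Hence every isotropic section of such an $L$ gives a good divisor.

\smallskip
\emph{2) From the Gauss fiber to $\tilde S$.} Let $\GG(L)=[s]$. Some non-zero section of $L$ vanishes at a point above $\Delta_2$. It is not isotropic by 1), so $q\neq0$. Let $u$ be isotropic, and put $a=u\bar u$ and $M=\divv a\in|\delta|$. Complete $u$ to a basis $u,v$. By \eqref{eq:forms} and Theorem~\ref{thm:tangent},
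\[ u\bar v=\beta y+a'+\tau\hat s\,,\qquad v\bar u=\beta y+a'-\tau\hat s\,,\qquad v\bar v=\gamma y+a''\,, \]
with $\beta,\gamma\in\CC$, $\tau\in\CC^*$ and $a',a''\in\HH^0(E,\delta)$. Comparing the coefficients of $y$ in the identity $(u\bar u)(v\bar v)=(u\bar v)(v\bar u)$ gives
\begin{equation}\label{eq:key}
\gamma a=2\beta a'-2\tau^2s_1s_2\,.
\end{equation}
If $\beta=0$, then $\gamma\neq0$ because $q\neq0$. Then $a$ is a non-zero multiple of $s_1s_2$, which is impossible as $M$ is good. So $\beta\neq0$, which means that $q$ is non-degenerate. There is now a unique choice of $v$ with $\beta=1$ and $\gamma=0$. For this choice \eqref{eq:key} reads $a'=\tau^2s_1s_2$, that is,
\[ u\bar v=w_1w_2\,,\qquad\text{where } w_i=y_i+\tau s_i\,. \]

Let $D=\divv u$, so that $D+\sigma D$ is the preimage of $M$. Of the four points $(\pm y_1,\pm y_2)$ above a point $x\in M$, the divisor $D$ contains two that are not opposite. They agree in exactly one coordinate $y_i$, and we assign $x$ to $M_i$. The product $w_1w_2$ vanishes at both points, while $w_{3-i}$ takes different values at them. So $w_i$ vanishes at both. We have obtained $M=M_1+M_2$ with
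\begin{equation}\label{eq:D}
M_i\leq\divv(f_i-\tau^2s_i^2)\,,\qquad D=\sum_{i=1,2}\{\text{zeros of $w_i$ above $M_i$}\}\,.
\end{equation}

By \eqref{eq:forms}, every section of $\omega_\tC$ is uniquely of the form $c\,w_1w_2+r_1w_2+r_2w_1+r$ with $c\in\CC$, $r_i\in\HH^0(\delta_i)$ and $r\in\HH^0(\delta)$. It vanishes at the two points of $D$ above $x\in M_i$ if and only if $r_i(x)=r(x)=0$. Hence, whenever $M=\divv a$ is good and \eqref{eq:D} holds,
\begin{equation}\label{eq:sections}
\HH^0(\omega_\tC(-D))=\langle a,w_1w_2\rangle\oplus\HH^0(\delta_1-M_1)\,w_2\oplus\HH^0(\delta_2-M_2)\,w_1\,.
\end{equation}
The left side is $u\cdot\sigma^*\HH^0(L)$, which has dimension $2$. So $\hh^0(\delta_i-M_i)=0$. This gives $M_i\notin|\delta_i|$ and $\deg M_i\geq t_i$, with equality since $\deg M=g$. Thus $(\tau,M_1,M_2)\in\tilde S$.

\smallskip
\emph{3) The inverse map.} Let $(\tau,M_1,M_2)\in\tilde S$. By 1), $M=M_1+M_2$ is good. Define $D$ by \eqref{eq:D}, and let $u$ be a section of $L=\BO_\tC(D)$ with divisor $D$. The norm of $D$ is the preimage of $M$ in $C$, so $\Nm L=\omega_C$ and $a=u\bar u$ is an equation of $M$. By \eqref{eq:sections}, $\HH^0(L)$ has a basis $u,v$ with $u\bar v=w_1w_2$. Then $u\bar v-v\bar u=2\tau\hat s$, so $L\in\Xi_{\mathrm{sm}}$ and $\GG(L)=[s]$. This basis has $\beta=1$, and $\gamma=0$ by \eqref{eq:key}. Hence the two constructions are inverse to each other.
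\end{proof}

\subsection{The Gauss degree on \texorpdfstring{$\EE'_{g,t}$}{E'gt}}

We now prove Theorem~\ref{thm:main} by counting $S$. Until Step five we assume that neither $C_i$ is special. Write $E=\CC/\Lambda$, where $\Lambda$ has covolume $1$, and identify $\Pic^0(E)$ with $E$. Sections are differentiated with respect to the coordinate on $\CC$, in local trivializations of the $\delta_i$.

Take $s\in V$ general. If $t_i>0$, then $s_i$ has simple zeros, none of them in $\Delta_i$ (for $t_i=1$ use \eqref{eq:special}). The scheme
\[ \{(\lambda,M_1,M_2)\in\CC\times E^{(t_1)}\times E^{(t_2)}\mid M_i\leq\divv(f_i-\lambda s_i^2)\} \]
is finite over $\CC$ and locally defined by $g$ equations, so it has pure dimension one. Let $Z\to\PP^1$ be its smooth projective model, which may be disconnected. Define
\[ \nu=\nu_1+\nu_2:Z\to E\,,\qquad \nu_i=[M_i]-\delta_i\,. \]
Since $S$ is reduced, its points are smooth points of the curve above and simple zeros of $\nu$. We compute $\deg\nu$ and subtract the other zeros.

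\step{Step one: An area computation.} Let $a_1,\dots,a_{2d}$ be complex numbers with sum zero, and put $a_I=\sum_{j\in I}a_j$. Summing over all subsets $I$ of size $d\geq1$, we get $\sum_Ia_I=0$ and
\begin{equation}\label{eq:variance}
\sum_I|a_I|^2=\binom{2d-1}{d-1}\sum_j|a_j|^2+\binom{2d-2}{d-2}\sum_{j\neq k}a_j\overline{a_k}=b_{d-1}\sum_j|a_j|^2\,,
\end{equation}
where the bar denotes complex conjugation. This is the variance formula for sampling without replacement.

Away from finitely many $\lambda$, the $2t_i$ zeros $x_{ij}(\lambda)$ of $f_i-\lambda s_i^2$ are distinct and locally holomorphic in $\lambda$. By Abel's theorem their derivatives satisfy $\sum_j\dot x_{ij}=0$. If $t_i>0$, they are the inverse branches of $f_i/s_i^2:E\to\PP^1$, so together they sweep out $E$ exactly once:
\[ \int_\CC\sum_j|\dot x_{ij}|^2\,\mathrm{d}A=\mathrm{area}(E)=1\,. \]
A sheet of $Z$ is a choice of $t_i$ of these zeros for each $i$, and $\dot\nu_i$ is the sum of their derivatives. When we sum $|\dot\nu_1+\dot\nu_2|^2$ over the sheets, the cross terms cancel because $\sum_Ia_I=0$. So \eqref{eq:variance} gives, with the convention $b_{-1}=0$,
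\begin{equation}\label{eq:degree}
\deg\nu=\int_\CC\sum_{\text{sheets}}|\dot\nu_1+\dot\nu_2|^2\,\mathrm{d}A=b_{t_1-1}b_{t_2}+b_{t_1}b_{t_2-1}\,.
\end{equation}

\step{Step two: The zeros above $0$.} The map $Z\to\PP^1$ is \'etale above $0$, and $\nu$ vanishes at exactly $2N$ points of this fiber. At any point of the fiber, implicit differentiation gives
\[ \dot\nu_i=\sum_{x\in M_i}\frac{s_i(x)^2}{f_i'(x)}\,. \]
As a function of $s_i$, this is the pullback of a non-degenerate quadratic form on $\CC^{t_i}$ under evaluation at $M_i$. The evaluation map has rank $t_i$ if $M_i\notin|\delta_i|$, and rank $t_i-1$ otherwise. For $t_i>0$ this rank exceeds $t_i/2$ by \eqref{eq:special}. The image is therefore not isotropic, and the pullback is non-zero.

For general $s$ it follows that $\dot\nu\neq0$ on the whole fiber, so the $2N$ zeros are simple. It also follows that $\nu_i$ is non-constant on every component of $Z$ when $t_i>0$.

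\step{Step three: The zeros above $\infty$.} Put $\lambda=\epsilon^{-2}$. Near each zero $x$ of $s_i$, the section $f_i-\lambda s_i^2$ has the two zeros
\[ x\pm\epsilon\,\frac{\sqrt{f_i(x)}}{s_i'(x)}+O(\epsilon^2)\,. \]
Suppose that a sheet of $Z$ selects $k_x\in\{0,1,2\}$ of them. Then $\nu$ tends to $\sum_xk_x[x]-\delta$. If some $k_x\neq1$, one of the $s_i$ has zeros $x,x'$ with $k_x=2$ and $k_{x'}=0$. Moving them to $x+\zeta$ and $x'-\zeta$ changes the limit by $2\zeta$, so the limit is non-zero for general $s$.

Suppose now that all $k_x=1$. If $t=0$, the limit is $\delta_2-\delta\neq0$, so $\nu$ has no zero above $\infty$. If $t>0$, the limit is $0$. There are $2^g$ such sheets, one for each choice of signs, and $\epsilon\mapsto-\epsilon$ exchanges them in pairs. They give $2^{g-1}$ points of $Z$ with local coordinate $\epsilon$, at which
\[ \nu=(c_1+c_2)\,\epsilon+O(\epsilon^2)\,,\qquad c_i=\sum_{s_i(x)=0}\pm\frac{\sqrt{f_i(x)}}{s_i'(x)}\,. \]
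We claim that these zeros are simple. Rescaling $s_2$ rescales $c_2$ and fixes $c_1$. So it is enough to show that, for general $s_2$, no choice of signs gives $c_2=0$.
\begin{itemize}
\item If $t_2=1$, there is a single non-zero term.
\item If $t_2=2$, choose the origin so that $s_2$ is even, with zeros $\pm x$. Then $c_2=0$ implies $f_2(x)=f_2(-x)$. This fails for general $x$, since $C_2$ is not special.
\item If $t_2\geq3$, fix $x_0\in\Delta_2$. As $|\delta_2-x_0|$ is base point free, some reduced member of $|\delta_2|$ meets $\Delta_2$ exactly in $x_0$. Near its equation we have $c_2=\pm\sqrt F+G$, where $F$ and $G$ are holomorphic in $s_2$, and $F$ vanishes to order one along the hyperplane $s_2(x_0)=0$. Hence $F\neq G^2$.
\end{itemize}

\step{Step four: The zeros above $\CC^*$.} Such a zero lies in $S$ unless $\nu_1=\nu_2=0$ there. If $t=0$ this cannot happen, because $\nu_1=-\delta_1\neq0$. If $t>0$, the values $\lambda\in\CC^*$ at the zeros of $\nu_i$ form a set $B_i$ that depends only on $s_i$ and is finite by Step two. Replacing $s_2$ by $\rho s_2$ replaces $B_2$ by $\rho^{-2}B_2$. For general $\rho$ this makes $B_1$ and $B_2$ disjoint, and preserves the open conditions already imposed on $s$.

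The zeros of $\nu$ above $\CC^*$ are then exactly the points of $S$. By Proposition~\ref{prop:fiber},
\[ \deg\GG=\deg\nu-2N-\begin{cases}0&\text{if }t=0,\\2^{g-1}&\text{if }t>0.\end{cases} \]
Together with \eqref{eq:degree}, this is the formula of Theorem~\ref{thm:main}.

\step{Step five: Special curves.} Suppose that $h\in\{1,2\}$ of the curves $C_i$ are special. For a special $C_i$ and a suitable origin, $f_i-\lambda s_i^2$ is even, with zeros $\pm x,\pm x'$. Two of the six choices of $M_i$ therefore lie in $|\delta_i|$ for all $\lambda$. The corresponding components of $Z$ contain no point of $S$, and we delete them. This affects the argument as follows.
\begin{itemize}
\item In Step one the deleted choices have $a_I=0$. So only the number $m_i$ of choices of $M_i$ changes: it is $4$ if $C_i$ is special, and $b_{t_i}$ otherwise.
\item In Step two the remaining choices are those with $M_i\notin|\delta_i|$. They have evaluation maps of full rank, and we get $2\Nis$ simple zeros.
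\item In Step three the two terms of $c_i$ agree up to sign. The two deleted sign choices have $c_i=0$, so the other two have $c_i\neq0$. For $t>0$ we get $2^{g-1-h}$ simple zeros.
\end{itemize}
Step four is unchanged. Thus, omitting the power of $2$ when $t=0$,
\[ \deg\GG=b_{t_1-1}m_2+m_1b_{t_2-1}-2^{g-1-h}-2\Nis\,. \]
If $C_1$ is special, these are the stated formulas on $\EE^{\hh}_{g,2}$. If only $C_2$ is special, then $t=g-2\leq2$, and $\Nis=N$ by \eqref{eq:special}. The result agrees with Theorem~\ref{thm:main}: this is clear for $t=0$, and for $t=1,2$ the difference is $2^t-2b_{t-1}=0$. This completes the proof. \qed

\section{The boundary of \texorpdfstring{$\EE'_{g,t}$}{E'gt}}\label{sec:boundary}

\subsection{Preliminaries}

Let $\ud=(d_1,\dots,d_n)$ be a partition of $g$ with all $d_k>0$. Let $E$ be a cycle of projective lines $E_1,\dots,E_n$, each with a coordinate $x$, where $\infty\in E_k$ is glued to $0\in E_{k+1}$ (indices modulo $n$). Take a line bundle $\delta$ of multidegree $\ud$ and a reduced divisor $\Delta=\divv f\in|2\delta|$ avoiding the nodes. On $E_k$, the section $f$ is a polynomial $f_k$ of degree $2d_k$ with $f_k(0)\neq0$.

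Let $C$ be the curve $y^2=f$. Form $\tC$ by adjoining $\sqrt x$ on each component of the normalization of $C$, and gluing the ramification points above the nodes. The involution $\sigma(y,\sqrt x)=(y,-\sqrt x)$ satisfies $(\ast)$, and $\SE_\ud$ is the locus of the resulting Prym varieties. Here $2N$ is the number of members of $|\delta|$ contained in $\Delta$.

For an effective divisor $M$ of multidegree $\ud$ avoiding the nodes, let $m(M)$ be the product of the coordinates of its points. The gluing conditions for sections of $\delta$ show that $M\in|\delta|$ if and only if $m(M)=\kappa$, for a constant $\kappa\in\CC^*$.

Let $V$ be the space of tuples $s=(s_1,\dots,s_n)$ of polynomials with $\deg s_k<d_k$. The sections $\sqrt x\,s_k(x)$ vanish at the nodes, so they glue to an anti-invariant section $\hat s$ of $\omega_\tC$. As $\dim V=g$, the decomposition \eqref{eq:forms} still holds.

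\begin{proposition}\label{prop:fiber2}
For general $s\in V$, the scheme of pairs $(\lambda,M)\in\CC^*\times|\delta|$ with $M\leq\divv(f-\lambda\hat s^2)$ consists of $\deg\GG$ reduced points.
\end{proposition}

\begin{proof}
We follow the three parts of the proof of Proposition~\ref{prop:fiber}. Call $M\in|\delta|$ good if it is reduced and avoids $\Delta$ and the nodes.

1) The section $f-\hat s^2$ is non-zero at the nodes, so we take $T=\{m=\kappa\}$, a dense open subset of $|\delta|$. Restriction to $M\in T$ is a bijection $V\to\HH^0(\BO_M)$. The fiber of $X\to T$ thus consists of the square roots of $(f/x)|_M$. The rest of this part is unchanged.

2) Now $\hat s^2\in\HH^0(E,2\delta)$, so \eqref{eq:key} becomes $\gamma a=2\beta a'$. As before $q\neq0$, which forces $\beta\neq0$. Choosing $v$ with $\beta=1$ and $\gamma=0$, we get
\[ u\bar v=y+\tau\hat s\,,\qquad aa''=f-\tau^2\hat s^2\,. \]
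Above each point of $M=\divv a$, the section $y+\tau\hat s$ has exactly two zeros, which have opposite values of $\sqrt x$ and of $y$. These points form $D=\divv u$.

3) Conversely, a pair $(\tau,M)$ defines such a divisor $D$, whose norm is the preimage of $M=\divv a$. A section $c(y+\tau\hat s)+\hat r+a'$ vanishes on $D$ if and only if $r\in V$ and $a'\in\HH^0(\delta)$ vanish on $M$. This means $r=0$ and $a'\in\CC a$. So $L=\BO_\tC(D)$ has a basis of sections with $u\bar u=a$ and $u\bar v=y+\tau\hat s$, and $\GG(L)=[s]$.
\end{proof}

\subsection{The Gauss degree on \texorpdfstring{$\SE_\ud$}{Sd}}

We prove Theorem~\ref{thm:boundary}. For general $s$, let $Z$ be the smooth projective model of the curve of pairs $(\lambda,M)$, where $M\leq\divv(f-\lambda\hat s^2)$ has multidegree $\ud$. We compare the zeros and poles of the rational function $m-\kappa$ on $Z$.

\step{Step one: The zeros.} Above $\CC^*$ there are $\deg\GG$ simple zeros, by Proposition~\ref{prop:fiber2}. Above $0$ there are $2N$ zeros. They are simple for general $s$, since there
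\[ \frac{\dot m}{m}=\sum_k\sum_{x\in M\cap E_k}\frac{s_k(x)^2}{f_k'(x)}\,, \]
and the values $s_k(x)$ can be prescribed freely.

Write $s_k=\rho_k\prod_{j=1}^{d_k-1}(x-\alpha_{kj})$. As $\lambda\to\infty$, two roots of $f_k-\lambda xs_k^2$ tend to each $\alpha_{kj}$. There are also a \emph{large} root and a \emph{small} root. Up to non-zero constants depending only on $f_k$, these are asymptotic to
\[ \lambda\rho_k^2\qquad\text{and}\qquad\lambda^{-1}\rho_k^{-2}\prod_j\alpha_{kj}^{-2}\,. \]
Let $e(M)$ be the number of large roots in $M$ minus the number of small ones. Then $m(M)/\lambda^{e(M)}$ tends to a non-zero constant times a Laurent monomial in the $\rho_k$ and $\alpha_{kj}$.

This monomial is not constant. Indeed, if $M$ contains exactly one of the two extreme roots on $E_k$, it involves $\rho_k$. If $M$ contains neither or both, its total degree in the $\alpha_{kj}$ is $d_k$ or $-d_k$. Hence, for general $s$, the function $m-\kappa$ has no zero above $\infty$.

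\step{Step two: The poles.} For finite $\lambda$ the divisor $M$ avoids the nodes, so all poles lie above $\infty$. Equating the numbers of zeros and poles gives
\[ \deg\GG+2N=\sum_M\max(e(M),0)\,, \]
where $M$ runs over the sheets of $Z$ near $\infty$. Counting the choices on each $E_k$, we find
\[ \sum_Mz^{e(M)}=\prod_k\left(b_{d_k-1}(z+z^{-1})+2\binom{2d_k-2}{d_k}\right)=\prod_kb_{d_k-1}\left(z+2+z^{-1}-\frac2{d_k}\right). \]
Expand the right side in powers of $z+2+z^{-1}$ and apply the linear map $z^e\mapsto\max(e,0)$. This map sends $1$ to $0$, and for $l\geq1$ it sends $(z+2+z^{-1})^l$ to
\[ \sum_{e>0}e\binom{2l}{l+e}=l\sum_{e>0}\left(\binom{2l-1}{l+e-1}-\binom{2l-1}{l+e}\right)=\frac{l\,b_l}{2}\,. \]
The total is $\mu_\ud$, as required. \qed

\end{document}
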